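# Dynamical $r$-matrix and quantization for elliptic Ruijsenaars-Schneider chains of symplectic and orthogonal type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elliptic Ruijsenaars-Schneider chains are constructed for the groups $Sp(2N)$, $SO(2N+1)$ and $SO(2N)$, together with their dynamical $r$-matrix structure and its quantization by difference operators. The classical and the quantum chains are proved to be completely integrable.

## 1 Introduction

The quadratic dynamical $r$-matrix structure of the elliptic Ruijsenaars-Schneider (RS) model [1] was found by Nijhoff, Kuznetsov, Sklyanin and Ragnisco [2], who left its quantization open. Suris [3] then gave an $r$-matrix independent of the coupling constant, and Arutyunov, Chekhov and Frolov [4] obtained closed Yang-Baxter equations and a quantum $L$-operator algebra. The quantum integrals were realised as transfer matrices in [5, 6].

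The RS model is the one-site member of a family of periodic chains [7], whose $r$-matrix structure was computed by Murinov and Zotov [8]. Recently Arutyunov and Hardi [9] quantized these chains and related them to the spin RS model, cf. also [10]. All these results belong to the group $GL_N$ and rest on a Lax matrix of Cauchy type.

For the other classical groups, elliptic dynamical $R$-matrices have been known since the work of Jimbo, Miwa and Okado [11], cf. [12]. To our knowledge, the counterpart of the RS $L$-operator has been missing. The closest results are the following.

- Difference operators in two variables were obtained from the $C_2$ face model in [13].
- Hurtubise and Markman [14] constructed classical elliptic integrable systems for any reductive group by geometric methods.
- Rational $L$-operators of oscillator type are known, cf. [15], as are difference operators for orthosymplectic Coulomb branches [16].
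- The RS models attached to root systems, cf. [17], are a different generalisation, with a single set of particles.

In the present paper we construct the missing $L$-operator for all three series. We prove that it satisfies the quantum $RLL$ relation (section 3), and that its classical limit has an $r$-matrix structure of the form found in [2], with momentum-independent structure matrices (section 4). We then prove that the resulting chains have a complete set of commuting classical and quantum integrals (section 5). The $GL_N$ version of the same construction returns the models of [2] and [8].

## 2 Ruijsenaars-Schneider chains for the classical groups

We use the functions $\sigma,\sigma_s,\zeta,\Phi_z$, the half-periods $\omega_s$ and the constants $\chi_s$ recalled in the Appendix. Throughout, $h=\hbar/2$.

A site of the chain carries $N$ mobile particles $x=(x_1,\dots,x_N)$ and a set $S$ of particles frozen at half-periods. It has $n=2N+|S|$ labels: the mobile labels $\pm1,\dots,\pm N$ and the frozen labels $s\in S$. The label $i$ describes the step $x\to x+\hbar e_i$. Here $e_1,\dots,e_N$ is the standard basis, $e_{-i}=-e_i$, and $e_s=0$ for frozen $s$. With $x_{-i}=-x_i$, the *midpoint* of the step is
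$$\xi_i=x_i+h\quad(i\text{ mobile}),\qquad \xi_s=\omega_s\quad(s\text{ frozen}).$$
The opposite label $\bar i$ is $-i$ for mobile $i$, and $i$ for frozen $i$.

A neighbouring site $y$ has data $(N',S')$ and midpoints $\eta_j$. The two kinds of site are as follows.

| $G$ | $S$ | $N'$ | $S'$ | $\epsilon$ |
|---|---|---|---|---|
| $Sp(2N)$, $N\ge1$ | empty | $N$ | empty | $+1$ |
| $SO(2N+1)$, $N\ge2$ | $\omega_0$ | $N-1$ | $\omega_1,\omega_2,\omega_3$ | $-1$ |
| $SO(2N)$, $N\ge3$ | empty | $N-2$ | $\omega_0,\omega_1,\omega_2,\omega_3$ | $-1$ |

Both kinds have the same $n$, and we put $\kappa=n/2+\epsilon$. All formulas for a pair $(x,y)$ are also used with the two kinds interchanged.

One convention lets us treat all labels together. A function has *degree* $2m$ and *exponent* $c$ in $\xi$ if it has the same multipliers under lattice shifts as $\sigma(\xi)^{2m-1}\sigma(\xi+c)$. **Whenever $\xi$ takes a frozen value $\omega_s$, such a function, or its derivative at a zero, is multiplied by $e^{-\chi_sc}$.** Thus $\sigma(\xi+a)/\sigma(\xi+b)$ is read as $\sigma_s(a)/\sigma_s(b)$. The value is unchanged if $(\omega_s,\chi_s)$ is replaced by $(-\omega_s,-\chi_s)$. In each identity below all terms have the same exponents, so the convention preserves it.

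Introduce
$$P_x(\xi)=\prod_{k=1}^N\sigma(\xi-x_k)\sigma(\xi+x_k),\qquad Q_x(\xi)=P_x(\xi-h)\frac{\prod_{s\in S}\sigma_s(\xi)}{\prod_{s\in S'}\sigma_s(\xi-h)},\qquad g_i(x)=\frac1{Q_x'(\xi_i)}.\tag{2.1}$$
The function $Q_x$ has degree $2N'$ and exponent $(1-\kappa)\hbar$, and its zeros are the $n$ midpoints. Directly from (2.1), for every label $i$,
$$\frac{Q_{x+\hbar e_i}(\xi)}{Q_x(\xi)}=\frac{\sigma(\xi-\xi_i-\hbar)\,\sigma(\xi+\xi_i)}{\sigma(\xi-\xi_i)\,\sigma(\xi+\xi_i-\hbar)},\qquad Q_x(\xi)\,Q_y(h-\xi)=\epsilon P_x(\xi-h)P_y(\xi).\tag{2.2}$$

For mobile labels we set
$$\alpha_i(x,y)=\begin{cases}P_y(\xi_i),&i>0,\\ 1,&i<0,\end{cases}\qquad \beta_j(x,y)=(\operatorname{sgn}j)^N\prod_{k=1}^N\sigma(\eta_j+x_k).\tag{2.3}$$
For frozen labels we set $\alpha_s=c_s\prod_l\sigma_s(y_l)$ and $\beta_s=c_s'\prod_k\sigma_s(x_k)$. The constants are fixed up to sign by $\alpha_s^2=P_y(\omega_s)$ and $\beta_s^2=P_x(\omega_s)$. Our basic object is the $n\times n$ matrix
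$$W_{ij}(z|x,y)=\Phi_z(\xi_i-\eta_j+h)\;\alpha_i(x,y)\;\beta_j(x+\hbar e_i,y)\;g_j(y).\tag{2.4}$$

The periodic chain has $M\ge2$ sites $x^1,\dots,x^M$, with $M$ even in the orthogonal cases. Odd sites are of the first kind $(N,S)$ and even sites are of the second kind. The number of degrees of freedom is
$$d=M(N+N')/2 .$$
Given coupling constants $\lambda_a$, put $W^a(z)=W(z-\lambda_a|x^a,x^{a+1})$, with indices taken modulo $M$. The first quantum Hamiltonians are generated by
$$H_1(z)=\sum_{i_1,\dots,i_M}\ \prod_{a=1}^MW^a_{i_ai_{a+1}}(z)\ \exp\Big(\hbar\sum_a e_{i_a}\cdot\partial_{x^a}\Big).\tag{2.5}$$

The classical model has brackets $\{p^a_k,x^b_l\}=\delta_{ab}\delta_{kl}$. Its Lax and monodromy matrices are
$$L^a_{ij}(z)=W^a_{ij}(z)\big|_{\hbar=0}\;e^{\,e_j\cdot p^{a+1}},\qquad T(z)=L^1(z)\cdots L^M(z).\tag{2.6}$$

Let us see where the group $G$ enters. Put $\hbar=0$ and $J(x)_{ik}=g_i\delta_{k\bar i}$. Since $g_{\bar i}=-\epsilon g_i$, this form is skew in the symplectic case and symmetric otherwise. We have
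$$W^tJ(x)W=-\epsilon J(y).\tag{2.7}$$
Indeed, the $(j,l)$ entry on the left is $\beta_jg_j\beta_lg_l$ times the sum of the residues, at the points $\xi_i$, of the elliptic function
$$\Phi_z(\xi-\eta_j)\Phi_z(-\xi-\eta_l)\,Q_y(\xi)/P_x(\xi).$$
This function has a further pole only for $l=\bar j$. That pole is at $\eta_j$, with residue $-1/(g_j\beta_j\beta_{\bar j})$, which gives (2.7).

For $SO(2N)$ we fix the signs in (2.3) as follows. Each product $L^aL^{a+1}$ with $a$ odd must send the span of the basis vectors $1,\dots,N$ to a maximal isotropic subspace of the same family. Changing one sign $c'_s$ inserts a reflection and reverses the family, so this can always be arranged. In all three cases $T(z)$ then lies in $G$, up to a constant scalar factor.

## 3 Quantum $R$-matrix structure

The matrices of this section are indexed by paths. A path $(i,k)$ from $x$ has midpoints $\xi=\xi_i(x)$ and $\xi'=\xi_k(x+\hbar e_i)$. We call it *returning* if $k=\bar i$, in which case we may take $\xi'=-\xi$. All other paths are *ordinary*. For these, $\xi'=\xi_k$ if $k\ne i$, and $\xi'=\xi+\hbar$ if $k=i$.

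We start from the operator of Shibukawa and Ueno [18],
$$(D_uF)(\xi,\xi')=\frac{\sigma(\hbar)\sigma(t-u)F(\xi,\xi')+\sigma(u)\sigma(t+\hbar)F(\xi',\xi)}{\sigma(t)\,\sigma(u+\hbar)},\qquad t=\xi-\xi'.\tag{3.1}$$
Evaluating it at points is a known way of obtaining the face weights of type $A$ [19]. For a returning path, however, (3.1) calls for a value at $(-\xi,\xi)$, which belongs to no path from $x$. We supply this value by interpolation.

Accordingly, $R(u|x)$ acts on a vector $(F_{ik})$ as follows. On ordinary paths it acts as (3.1), with $F_{ik}$ and $F_{ki}$ in place of $F(\xi,\xi')$ and $F(\xi',\xi)$. In particular $(RF)_{ii}=F_{ii}$ for mobile $i$. On returning paths,
$$(RF)_{i\bar i}=(D_uf)(\xi_i),\qquad f(\xi)=Q_x(\xi)\sum_k\Phi_v(\xi-\xi_k)\,g_k\,F_{k\bar k},\qquad v=u+\kappa\hbar.\tag{3.2}$$
Here $D_u$ acts along the line $\xi'=-\xi$, and the value at a frozen midpoint is a limit. The matrix $R$ preserves the endpoint of a path. Also $R=\mathsf P+O(\hbar)$, where $\mathsf P$ is the permutation.

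The product of two matrices (2.4) along paths is
$$\mathbf W(z,w)_{ik,\,jl}=W_{ij}(z|x,y)\,W_{kl}(w|x+\hbar e_i,y+\hbar e_j).$$
Our main result is the relation
$$\boxed{R(z-w|x)\,\mathbf W(z,w)=\mathbf W(w,z)\,R(z-w|y).}\tag{3.3}$$
It is accompanied by the dynamical Yang-Baxter equation, for both kinds of site,
$$R_1(z_2-z_3)R_2(z_1-z_3)R_1(z_1-z_2)=R_2(z_1-z_2)R_1(z_1-z_3)R_2(z_2-z_3).\tag{3.4}$$
Here $R_m$ acts on steps $m$ and $m+1$ of a longer path, and is taken at the point reached after $m-1$ steps.

**Matrix elements of $R$.** Put $\rho=\sigma(\hbar)\sigma(u)/\sigma(u+\hbar)$. If $\psi$ has the multipliers of $f$ and vanishes at $\xi_i$, then
$$(D_u\psi)(\xi_i)=-\frac{\rho}{g_{\bar i}(x+\hbar e_i)}\;\frac{\psi}{Q_x}(-\xi_i).\tag{3.5}$$
For mobile $i$, only the second term of (3.1) contributes, and (2.2) gives
$$\frac1{g_{\bar i}(x+\hbar e_i)}=-\frac{\sigma(2\xi_i+\hbar)\,Q_x(-\xi_i)}{\sigma(\hbar)\,\sigma(2\xi_i)}.$$
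For frozen $i$, each of the two terms of (3.1) tends to $-\rho\psi'(\xi_i)/2$. This proves (3.5).

Unless $i=k$ is frozen, we therefore have
$$R_{i\bar i,\,k\bar k}=\delta_{ik}\frac{\sigma(\hbar)\sigma(2\xi_i-u)}{\sigma(2\xi_i)\sigma(u+\hbar)}-\rho\,\Phi_v(-\xi_i-\xi_k)\frac{g_k(x)}{g_{\bar i}(x+\hbar e_i)}.\tag{3.6}$$
In the remaining case the limit gives $R_{ss,ss}=\rho\,[\zeta(u)+\zeta(\hbar)-\zeta(v)-q_s]$. The constant $q_s$ is defined by $e^{-2N'\chi_s\delta}Q_x(\omega_s+\delta)\propto\delta+q_s\delta^2+\dots$, and it vanishes at $\hbar=0$ by parity.

Let $\gamma(x)$ be the diagonal matrix with entries $\gamma_{ik}=g_i(x)g_k(x+\hbar e_i)$. Then
$$\gamma R=R^t\gamma.\tag{3.7}$$
On returning paths this is visible from (3.6). On ordinary paths with $k\ne i$, (2.2) gives
$$\gamma_{ik}\frac{\sigma(t+\hbar)}{\sigma(t)}=g_ig_k\frac{\sigma(\xi_i+\xi_k-\hbar)}{\sigma(\xi_i+\xi_k)},$$
which is symmetric in $i$ and $k$.

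**Proof of (3.3).** The factors (2.3) obey
$$\beta_j(x,y)\,\alpha_i(x,y+\hbar e_j)=\frac{\sigma(\xi_i-\eta_j-h)}{\sigma(\xi_i-\eta_j+h)}\;\alpha_i(x,y)\,\beta_j(x+\hbar e_i,y).\tag{3.8}$$
If $i>0$ and $j$ are mobile, the shift multiplies $\beta_j$ by $\sigma(\xi_i+\eta_j+h)/\sigma(\xi_i+\eta_j-h)$. It multiplies $\alpha_i$ by this factor times the fraction in (3.8). In the other cases at most one of $\alpha_i,\beta_j$ changes, and it produces that fraction. When both labels are frozen the fraction is $1$, because $S\cap S'=\emptyset$.

Let $\widehat{\mathbf W}=\mathbf W\gamma(y)^{-1}$. Take a path from $x$ to $x^*$ with midpoints $\xi,\xi'$, and a path from $y$ with midpoints $\eta,\eta'$. By (3.8), the corresponding entry of $\widehat{\mathbf W}(z,w)$ is $F_{z,w}\,A\,B$, where
$$F_{z,w}(\xi,\xi';\eta,\eta')=\Phi_z(\xi-\eta+h)\,\Phi_w(\xi'-\eta'+h)\,\frac{\sigma(\xi'-\eta-h)}{\sigma(\xi'-\eta+h)}.\tag{3.9}$$
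The factor $A$ is the product of the $\alpha$'s along the first path, taken at $y$. The factor $B$ is the product of the $\beta$'s along the second path, taken at $x^*$. For an ordinary path they do not depend on the order of the two steps. For a returning path they are $A=P_y(\xi)$ and $B=P_{x^*}(\eta)$, respectively.

Put $u=z-w$. In view of (3.7), we must prove
$$R(u|x)\,\widehat{\mathbf W}(z,w)=\widehat{\mathbf W}(w,z)\,R(u|y)^t.\tag{3.10}$$
We compare this with the identity
$$D_u^{(\xi)}F_{z,w}=D_u^{(\eta)}F_{w,z},\tag{3.11}$$
which is proved in the Appendix. There are four cases.

*(i) Both paths are ordinary.* Then (3.10) is (3.11) multiplied by $AB$.

*(ii) Only the $x$-path is returning.* Consider
$$f(\xi)=F_{z,w}(\xi,-\xi;\eta,\eta')\,P_y(\xi),$$
which has degree $2N'$ and exponent $u+\hbar$. The first factor has possible poles at $\pm(\eta-h)$ and $h-\eta'$, and a zero at $-\eta-h$.

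- The poles due to distinct mobile steps of the $y$-path are cancelled by $P_y$.
- If a mobile step is repeated, the pole at $h-\eta'$ is cancelled by the zero.
- If the first step is frozen, the pole at $\eta-h$ is cancelled by the zero.

Only simple poles at points $\omega_s+h$, $s\in S'$, can remain, and these are poles of $Q_x$. Hence $f/Q_x$ has degree zero, exponent $v$, and at most simple poles at the $\xi_k$. By (A.2), the interpolation in (3.2) reproduces $f$. So $R$ again acts as $D_u$, and (3.10) follows from (3.11).

*(iii) Only the $y$-path is returning.* We have
$$F_{w,z}(\xi,\xi';\eta,\eta')=F_{z,w}(-\eta',-\eta;-\xi',-\xi).$$
The numbers $-\xi',-\xi$ are the midpoints of the reversed path, which starts at $x^*$. The argument of (ii) therefore applies with the two sites interchanged.

*(iv) Both paths are returning,* say $(i,\bar i)$ and $(j,\bar j)$. Put $\eta=\eta_j$ and
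$$f(\xi)=F_{z,w}(\xi,-\xi;\eta,-\eta)\,P_y(\xi)P_x(\eta).$$
The two identities (2.2) give
$$\frac{f(\xi)}{Q_x(\xi)}=-\epsilon\,\frac{\sigma(z+\xi-\eta+h)\,\sigma(w-\xi+\eta+h)}{\sigma(z)\,\sigma(w)\,\sigma(\xi-\eta-h)^2}\;\frac{Q_{y+\hbar e_j}(h-\xi)\,P_x(\eta)}{P_x(\xi-h)}.$$
Besides the $\xi_k$ there is now one more pole, at $\eta+h$. It is simple, since $Q_{y+\hbar e_j}(-\eta)=0$, and its residue is
$$C=\frac{\epsilon\,\sigma(z+\hbar)}{\sigma(z)\,g_{\bar j}(y+\hbar e_j)}.$$
By (A.2), $f$ exceeds its interpolant by $C\,Q_x(\xi)\Phi_v(\xi-\eta-h)$. Using (3.5), the left side of (3.10) becomes
$$\big(D_u^{(\xi)}F_{z,w}\big)P_y(\xi_i)P_x(\eta_j)+\epsilon\rho\,\frac{\sigma(z+\hbar)}{\sigma(z)}\,\frac{\Phi_v(-\xi_i-\eta_j-h)}{g_{\bar i}(x+\hbar e_i)\,g_{\bar j}(y+\hbar e_j)}.$$
Since $F_{w,z}(\xi,-\xi;\eta,-\eta)=F_{z,w}(\eta,-\eta;\xi,-\xi)$, the right side of (3.10) results from the same computation with the sites interchanged. The first terms agree by (3.11), and the second term is symmetric under the interchange. This completes the proof of (3.3).

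**Proof of (3.4).** Let $\mathbf W(z_1,\dots,z_k)$ be the product of $k$ matrices (2.4) along paths of length $k$. By (3.3), $R_m(z_m-z_{m+1})$ intertwines it with the product in which $z_m$ and $z_{m+1}$ are exchanged.

The difference $Y$ of the two sides of (3.4) therefore satisfies, for every $a$,
$$Y(x)\,\mathbf W(z_1-a,z_2-a,z_3-a)=\mathbf W(z_3-a,z_2-a,z_1-a)\,Y(y).$$
These products are invertible at $\hbar=0$ by (2.7). So $Y(x)$ and $Y(y)$ vanish to the same order in $\hbar$, and it suffices to treat a site $x$ of the first kind.

Suppose $Y\ne0$. Let $Z$ be its leading coefficient in $\hbar$, composed with the reversal of the three factors $V=\mathbb C^n$. Then $W(z_1-a)\otimes W(z_2-a)\otimes W(z_3-a)$, taken at $\hbar=0$, intertwines $Z(y)$ with $Z(x)$.

The residue of $W(z)$ at $z=0$ has rank one, with image spanned by $\alpha=(\alpha_i)$. Taking the residue at $a=z_1$ shows that $Z(x)$ preserves $\alpha\otimes V\otimes V$. Since $Z(x)$ preserves endpoints, it also preserves $\theta\alpha\otimes V\otimes V$ for every $\theta=\operatorname{diag}(e^{e_i\cdot p})$.

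The weights $e_i$ are distinct and all $\alpha_i\neq0$, so the vectors $\theta\alpha$ form a connected family spanning $V$. An operator having all of them as eigenvectors is scalar. Hence $Z(x)$ acts trivially on the first factor, and likewise on the other two, so it is scalar. But $Y$ vanishes on the path $(1,1,1)$, where each $R_m$ equals $1$. Thus $Z(x)=0$, a contradiction.

## 4 Classical $r$-matrix structure

In this section $W$, $g_i$ and $\xi_i$ are taken at $\hbar=0$. Let $E_{ik}$ be the matrix units, and put $C_k=E_{kk}-E_{-k,-k}$. Expanding (3.1) and (3.6), and using $R_{ss,ss}=1-\hbar\zeta(u)+O(\hbar^2)$, we find
$$R=\mathsf P\big(1+\hbar(r-\zeta(u))\big)+O(\hbar^2),$$
where
$$r(u|x)=\zeta(u)\sum_{k=1}^NC_k\otimes C_k+\sum_{i\ne k}\Phi_u(\xi_i-\xi_k)\Big(E_{ik}\otimes E_{ki}-\frac{g_k}{g_i}E_{ik}\otimes E_{\bar i\bar k}\Big)+\sum_{i\ne k}\varrho_{ik}E_{ii}\otimes E_{kk}.\tag{4.1}$$
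The coefficients of the last sum are
$$\varrho_{i\bar i}=e_i\cdot\partial_x\log g_i,\qquad \varrho_{ik}=\chi_i-\chi_k-\zeta(\xi_i-\xi_k)\quad(k\ne\bar i),$$
with $\chi_i=0$ for mobile labels.

Define $r^a=r(z-w|x^a)$ and
$$s^a_{12}=\sum_k\frac{\partial W^a(z)}{\partial x^a_k}W^a(z)^{-1}\otimes C_k,\qquad s^a_{21}=\sum_kC_k\otimes\frac{\partial W^a(w)}{\partial x^a_k}W^a(w)^{-1}.\tag{4.2}$$
The inverse is explicit by (2.7), and none of these matrices depends on the momenta. With $L_1=L(z)\otimes1$ and $L_2=1\otimes L(w)$, the $r$-matrix structure of the chain is
$$\{L^a_1,L^b_2\}=\delta_{ab}\Big(L^a_1L^a_2\,r^{a+1}-(r^a-s^a_{12}+s^a_{21})L^a_1L^a_2\Big)+\delta_{a+1,b}\,L^a_1s^b_{21}L^b_2-\delta_{a,b+1}\,L^b_2s^a_{12}L^a_1.\tag{4.3}$$

For the proof we take the terms of first order in $\hbar$ in (3.3). The explicit dependence of $W$ on $\hbar$ cancels between the two sides, and what remains is
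$$\sum_l\Big((WC_l)_1\,\partial_{y_l}W_2-\partial_{y_l}W_1\,(WC_l)_2\Big)=W_1W_2\,r(y)-\big(r(x)-s_{12}+s_{21}\big)W_1W_2 .$$
Multiply on the right by the two momentum factors of (2.6). Their product commutes with $r(y)$, and the left side becomes $\{L_1^a,L_2^a\}$. The other two terms of (4.3) follow directly from $\{p^a_k,x^a_l\}=\delta_{kl}$ and (4.2).

In the bracket of two monodromy matrices, the contributions of each inner site add up to zero. Writing $r=r^1$ and $s=s^1$, we obtain
$$\{T_1,T_2\}=T_1T_2\,r-(r-s_{12}+s_{21})\,T_1T_2+T_1s_{21}T_2-T_2s_{12}T_1.\tag{4.4}$$
This has the quadratic form of [2], with
$$r^-=r,\qquad r^+=r-s_{12}+s_{21},\qquad s^+=s_{21},\qquad s^-=s_{12}.$$
Since $r^+-s^+=r^--s^-$, cyclicity of the trace gives $\{\operatorname{tr}T(z)^k,\operatorname{tr}T(w)^l\}=0$. A partial trace of (4.4) gives the Lax equation
$$\{\operatorname{tr}T(z),T(w)\}=\big[T(w),\ \operatorname{tr}_1\big((r-s_{12})T_1\big)\big].$$

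**Remarks:**

- For $GL_N$, keep only the labels $1,\dots,N$, so that no path returns. Take $\alpha_i=1$, $\beta_j=\prod_k\sigma(\eta_j-x_k)$ and $g_j=\prod_{k\ne j}\sigma(y_j-y_k)^{-1}$, and close the chain by $x_k^{M+1}=x_k^1-\lambda$. Then (3.7) and (3.8) still hold, and case (i) alone proves (3.3). The resulting bracket (4.4) is that of [8]. For $M=1$ the Lax matrix is that of [2], up to a constant factor and a diagonal conjugation. The quantum relation in this case is known in various gauges [4, 5, 9, 20].
- For sites of the first kind, $R$ is a square-root-free form of the weights of [11], with crossing parameter $-\kappa$. We have not used this fact. The half-periods at sites of the second kind are familiar from bundles with a non-trivial characteristic class [21].
- The classical configurations are symmetric configurations of a $GL_n$ chain. The quantum operators do not arise by restriction, because a shift of $x_i$ forces the opposite shift of $x_{-i}$. This is the origin of the block (3.2).

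## 5 Complete integrability

The higher quantum integrals are obtained by fusion, as in [5, 6]. For $1\le k\le N$ consider the space of functions on paths of length $k$
$$U_k(x)=\bigcap_{m=1}^{k-1}\operatorname{Ker}R_m(\hbar|x),$$
taken over the field of meromorphic functions of $(x,\hbar)$. It is graded by the total step $\mu$ of the path.

By (3.3), the matrix $\mathbf W(z,z-\hbar,\dots,z-(k-1)\hbar)$ maps $U_k(y)$ into $U_k(x)$. Denote its blocks for the link $(x^a,x^{a+1})$, with $z$ replaced by $z-\lambda_a$, by $\mathbf W^a_{\mu\nu}(z)$. We define
$$H_k(z)=\sum_{\mu_1,\dots,\mu_M}\operatorname{tr}\big(\mathbf W^1_{\mu_1\mu_2}(z)\cdots\mathbf W^M_{\mu_M\mu_1}(z)\big)\exp\Big(\hbar\sum_a\mu_a\cdot\partial_{x^a}\Big),\tag{5.1}$$
which agrees with (2.5) for $k=1$. Complete integrability consists of the following three statements.

**(a)** *$[H_k(z),H_l(w)]=0$ for all $k,l,z,w$.*

**(b)** *The classical limits of $H_1(z),\dots,H_N(z)$ generate the same algebra as the functions $t_k(z)=\operatorname{tr}\Lambda^kT(z)$, $1\le k\le N$.*

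**(c)** *The $t_k(z)$ contain $d$ functionally independent functions. This holds for all $\lambda_a$ in the symplectic case, and for generic $\lambda_a$ in the orthogonal cases.*

**Proof of (a).** The product $H_k(z)H_l(w)$ has the form (5.1), with $U_k$ replaced by
$$U_{k,l}(x)=\bigoplus_\mu U_k(x)_\mu\otimes U_l(x+\hbar\mu)=\bigcap_{m\ne k}\operatorname{Ker}R_m(\hbar|x),$$
and with the string of spectral parameters starting at $z$ followed by the string starting at $w$.

Let $\mathcal R$ be the product of the $kl$ matrices $R_m$ that exchanges the two strings. It preserves endpoints and is invertible, since $R=\mathsf P+O(\hbar)$. By (3.4), each $R_m(\hbar)$ acting within a string can be moved through $\mathcal R$. So $\mathcal R$ maps $U_{k,l}$ into $U_{l,k}$, and it is onto because the dimensions agree.

By (3.3), $\mathcal R$ intertwines the corresponding products of matrices $W$ on every link. The factors $\mathcal R(x^a)$ cancel under the trace, which gives $H_k(z)H_l(w)=H_l(w)H_k(z)$.

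**Proof of (b).** For generic $x$, each $U_k(x)_\mu$ has a limit in the Grassmannian as $\hbar\to0$. Let $U^0_k(x)$ be the sum of these limits. Replacing $e^{\hbar\partial_x}$ by $e^p$, the classical limit of $H_k(z)$ is the trace of $T(z)^{\otimes k}$ on $U_k^0(x^1)$.

We first show that $U^0_k(x)$ is a $G$-module when $x$ is of the first kind. It is graded, hence invariant under the Cartan subalgebra. It equals $W^{\otimes k}U_k^0(y)$, since invertible matrices $W$ act in both directions. Hence it is also invariant under $X=WC_1W^{-1}$, which lies in the Lie algebra of $G$.

By (2.7), the entry $X_{im}$ is a non-zero multiple of
$$\Phi_z(\xi_i-y_1)\Phi_z(y_1-\xi_m)+\epsilon\,\Phi_z(\xi_i+y_1)\Phi_z(-y_1-\xi_m).$$
For $m\ne i,\bar i$, this has an uncancelled pole in $y_1$. For $m=\bar i\neq i$, it is non-zero exactly when $\epsilon=1$. So $X$ has a non-zero component in every root space, and together with the Cartan subalgebra it generates the whole Lie algebra.

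Next we find the weights with $|\mu|:=\sum_m|\mu_m|=k$. Their paths contain neither frozen nor opposite labels. For such paths the equations $R_m(\hbar)F=0$ say that
$$F_{\dots ii\dots}=0,\qquad \sigma(t-\hbar)F_{\dots ij\dots}+\sigma(t+\hbar)F_{\dots ji\dots}=0 .$$
There is no non-zero solution if a label is repeated. For distinct labels the solutions are the multiples of $\prod_{b<c}\sigma(x_{i_b}-x_{i_c}+\hbar)$.

Thus the characters of $U_k^0$ and $\Lambda^kV$ differ only in weights with $|\mu|<k$. Write the eigenvalues of an element of $G$ as $\theta_m^{\pm1}$, together with $1$ if $n$ is odd. The difference of the two characters is then a symmetric polynomial of degree less than $k$ in the $\theta_m+\theta_m^{-1}$. For $SO(2N)$ we use here that a weight with $|\mu|<N$ has a zero entry.

Consequently, the classical limit of $H_k(z)$ is $t_k(z)$ plus a polynomial in $t_1(z),\dots,t_{k-1}(z)$. This proves (b).

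**Proof of (c).** Substitute $p^a_m\to p^a_m+(N+1-m)\tau$ and let $\tau\to+\infty$. It suffices to find $d$ independent functions among the leading coefficients $f_k(z)$ of the $t_k(z)$. Let $X^a_k$ and $\Pi^a_k$ be the sums of the coordinates and of the momenta with index $m\le k$ at site $a$. We expand $t_k$ in minors and use (A.3).

For $k\le N'$, the leading term selects the labels $1,\dots,k$ at every site, and
$$f_k(z)=\varphi_k\,e^{\sum_a\Pi^a_k}\prod_a\frac{\sigma(z-\lambda_a+X^a_k-X^{a+1}_k)}{\sigma(z-\lambda_a)},\tag{5.2}$$
where $\varphi_k$ is a non-zero function of the coordinates.

For $k>N'$, an even site contributes all its positive labels together with a set $A$ of $k-N'$ frozen labels. Then $f_k=e^{\sum_a\Pi_k^a}\prod_{a\text{ odd}}\Delta^a_k$, with
$$\Delta^a_k=\sum_A\varphi^a_A\,\frac{\sigma_A(z-\lambda_a+X^a_k-X^{a+1}_k)\;\sigma_A(z-\lambda_{a+1}+X^{a+1}_k-X^{a+2}_k)}{\sigma(z-\lambda_a)\,\sigma(z-\lambda_{a+1})}.\tag{5.3}$$
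Here $\sigma_A$ is the function $\sigma_s$ for which $\omega_s$ is congruent to the sum of the half-periods in $A$. The $\varphi^a_A$ are non-zero functions of the coordinates.

We must check that $\Delta_k^a\not\equiv0$ for generic $\lambda_a$. For $|A|=1$ this follows from the linear independence of the $\sigma_s$.

The case $|A|=2$ occurs only for $G=SO(2N)$ and $k=N$. There $A$ and its complement give the same $\sigma_A$. Changing one sign $c'_s$ changes the sign of exactly one of these two terms, so $\Delta^a_N\not\equiv0$ for at least one choice of that sign. For such a choice the principal minor of $L^aL^{a+1}$ on the labels $1,\dots,N$ is non-zero. The image of the span of these basis vectors is then transversal to the span of $-1,\dots,-N$, so it lies in the same family as the original span. This is the choice made in section 2.

Now consider a generic common level set of all the $f_k(z)$. On it the zeros of the numerators in (5.2) and (5.3) are fixed.

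- For $k\le N'$, this makes the differences $X^a_k-X^{a+1}_k$ locally constant, which gives $M-1$ conditions.
- For $k>N'$, the two zeros of the numerator of (5.3) add up to $\lambda_a+\lambda_{a+1}-X^a_k+X^{a+2}_k$ modulo periods. This gives $M/2-1$ conditions.

These linear conditions on the coordinates are independent. With the coordinates fixed, the $f_k$ also fix the $N$ independent sums $\sum_a\Pi^a_k$. The codimension of the level set is therefore at least
$$N'(M-1)+(N-N')(M/2-1)+N=d .$$
Since the $t_k(z)$ are in involution, the number of independent functions is exactly $d$.

## 6 Conclusions and outlook

We have extended the dynamical $r$-matrix structure of the elliptic RS model and chain from $GL_N$ to the symplectic and orthogonal groups, and have quantized it. The new models have $d$ degrees of freedom and $d$ commuting difference operators whose classical limits are independent. In the orthogonal cases the number of particles alternates along the chain, and the deficit is made up by particles frozen at half-periods.

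Several questions remain. For $k\ge2$ the operators $H_k(z)$ are defined by fusion, and closed formulas like (2.5) would be useful. We have not studied their eigenfunctions. Nor have we constructed the time-discretization, which for $GL_N$ shares its Lax matrix with the continuous model [2].

## Appendix: Formulas for elliptic functions

Let $\sigma$ and $\zeta=\sigma'/\sigma$ be the Weierstrass functions with periods $2\omega_1,2\omega_2$, cf. [22]. Put $\omega_0=0$, $\omega_3=-\omega_1-\omega_2$, $\chi_0=0$ and $\sigma_0=\sigma$. For $s=1,2,3$ let
$$\chi_s=\zeta(\omega_s),\qquad \sigma_s(x)=e^{-\chi_sx}\frac{\sigma(x+\omega_s)}{\sigma(\omega_s)},\qquad\text{and let}\qquad\Phi_z(x)=\frac{\sigma(z+x)}{\sigma(z)\sigma(x)}.\tag{A.1}$$
The functions $\sigma_1,\sigma_2,\sigma_3$ are even, the quotients $\sigma_s^2/\sigma^2$ are elliptic, and $2\sigma_0\sigma_1\sigma_2\sigma_3(x)=\sigma(2x)$.

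Suppose that $\phi$ has degree zero, exponent $v$ not a period, and only simple poles $b_k$ modulo periods. Then
$$\phi(\xi)=\sum_k\Phi_v(\xi-b_k)\operatorname{Res}_{b_k}\phi,\tag{A.2}$$
because the difference of the two sides is entire and has the multipliers of $\Phi_v$.

The determinant formula of Frobenius is
$$\det\Phi_z(\xi_i-\eta_j)=\frac{\sigma\big(z+\sum_i(\xi_i-\eta_i)\big)}{\sigma(z)}\;\frac{\prod_{i<j}\sigma(\xi_i-\xi_j)\sigma(\eta_j-\eta_i)}{\prod_{i,j}\sigma(\xi_i-\eta_j)}.\tag{A.3}$$
We use the three-term relation of Weierstrass in the form
$$\sigma(t)\sigma(u+\hbar)\sigma(a+u)\sigma(a+t+\hbar)=\sigma(\hbar)\sigma(t-u)\sigma(a)\sigma(a+t+u+\hbar)+\sigma(u)\sigma(t+\hbar)\sigma(a+t)\sigma(a+u+\hbar).\tag{A.4}$$

Finally we prove (3.11). Multiply $F_{z,w}$ by
$$\sigma(z)\sigma(w)\,\sigma(\xi-\eta+h)\sigma(\xi-\eta'+h)\sigma(\xi'-\eta+h)\sigma(\xi'-\eta'+h),$$
which is symmetric in each of the pairs $(z,w)$, $(\xi,\xi')$ and $(\eta,\eta')$. The result is
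$$K_{z,w}=\sigma(z+\xi-\eta+h)\,\sigma(w+\xi'-\eta'+h)\,\sigma(\xi'-\eta-h)\,\sigma(\xi-\eta'+h).$$
As functions of $\xi$, both $D^{(\xi)}_uK_{z,w}$ and $D^{(\eta)}_uK_{w,z}$ are entire, since the pole at $\xi=\xi'$ cancels. They are theta functions of order two with the same multipliers, and their zeros add up to $\eta+\eta'-w-\hbar$ modulo periods.

At $\xi=\eta'-h$ both are equal to
$$\frac{\sigma(u)\,\sigma(w)\,\sigma(z+\xi'-\eta+h)\,\sigma(\eta'-\eta-\hbar)\,\sigma(\xi'-\eta'-h)}{\sigma(u+\hbar)}.$$
At $\xi=\xi'-\hbar$ their equality is (A.4), with $t=\eta-\eta'$ and $a=w+\xi-\eta+h$. The difference thus has two zeros whose sum is generically not $\eta+\eta'-w-\hbar$, and so it vanishes identically.
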